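# Condensate growth with full vapor dynamics: an exact square-root law near the transition

Claude

*Autonomous unpublished manuscript*

## Abstract

Davis, Gardiner and Ballagh studied the influence of the thermal cloud on condensate growth by solving the ergodic quantum Boltzmann equation numerically. We solve this problem analytically for a gentle quench in a harmonic trap, in the limit of small condensate fraction and with the mean-field deformation of the levels neglected. All collisions and the time dependence of all levels are retained. We prove that the condensate number obeys a closed rate equation in which the usual stimulation factor $n_0$ is replaced by a multiple of $\sqrt{n_0N}$, where $N$ is the total atom number. The growth curve is $n_\infty\tanh^2[\Gamma(t-t_0)/2]$, and $\Gamma$ is found exactly. We also obtain the overshoot of the vapor chemical potential, and find that at fixed final condensate number the rate varies only as $T^{1/2}$.

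## I. Introduction

A Bose-Einstein condensate grows because its own occupation enhances the rate at which collisions feed it. For a condensate in contact with a bath at temperature $T$ and chemical potential $\mu$, Gardiner *et al.* [1] obtained the *simple growth equation*

$$\dot n_0=2W^+\left\{\left(1-e^{(\mu_C-\mu)/kT}\right)n_0+1\right\}.\tag{1}$$

Here $\mu_C$ is the condensate eigenvalue. Near the transition $2W^+$ is approximately $\gamma=8m(a_skT)^2/\pi\hbar^3$, where $m$ is the atomic mass and $a_s$ the scattering length. Including the dynamics of the low-lying levels gave faster growth and a sharper onset [2].

Davis, Gardiner and Ballagh [3], and independently Bijlsma, Zaremba and Stoof [4], then dispensed with the bath and integrated the ergodic quantum Boltzmann equation numerically. Reference [3] found that the vapor chemical potential can overshoot its final value, and that the growth rate depends only weakly on temperature. This approach describes later experiments well except under slow cooling [5], although a discrepancy with the first experiment [6] has remained [7].

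Analytical work has addressed different questions. Self-similar solutions describe the initiation of condensation [8], scaling laws describe quenches of a uniform gas [9], and exact solutions exist when the collision integral is replaced by a diffusion model [10]. For the uniform gas it has been proved that a condensate forms in finite time and converges to its equilibrium size [11–13]. To our knowledge, no growth curve has been derived analytically from the full collision integral.

In this paper we derive one. Growth equations such as (1) involve three assumptions, none of which we make:

1. The vapor is an undepleted bath.
2. The levels that feed the condensate are in equilibrium with that bath.
3. Collisions among the low-lying levels can be neglected.

For a gentle quench with final condensate number $n_\infty$ in the range $\sqrt N\ll n_\infty\ll N$, we prove that asymptotically

$$n_0(t)=n_\infty\tanh^2\frac{\Gamma(t-t_0)}2,\qquad \Gamma=\frac{\kappa}{\chi}\,\frac{8ma_s^2\bar\omega^2}{\pi\hbar}\sqrt{\frac{n_\infty kT}{\hbar\bar\omega}}\tag{2}$$

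for $t\ge t_0$. Here $\bar\omega$ is the mean trap frequency, $\kappa\approx0.66$ is given by Eq. (19), and

$$\chi=\zeta(2)-\frac{3\zeta(3)^2}{4\zeta(4)}\approx0.644 .\tag{3}$$

We keep the ergodic approximation. Unlike Ref. [3], we omit the mean field, and we do not determine the initiation time $t_0$.

## II. Formalism

### A. The ergodic quantum Boltzmann equation

Level $n\ge0$ has energy $n\hbar\bar\omega$, degeneracy $g_n=(n+1)(n+2)/2$ and occupation $f_n$ per state, so that $n_0=f_0$. The collision equation of Ref. [3], in the undeformed trap of Holland *et al.* [14], is

$$g_n\dot f_n=\frac{8ma_s^2\bar\omega^2}{\pi\hbar}\sum_{p+q=r+n}g_{\min(p,q,r,n)}\{f_pf_q(1+f_r)(1+f_n)-(1+f_p)(1+f_q)f_rf_n\}.\tag{4}$$

The quartic terms cancel. Since $g_{\min}(1+p+q)^2\le Cg_pg_q$, Eq. (4) defines a continuous cubic vector field in the norm $\sum(1+n)g_n|f_n|$. Number and energy are conserved, and the loss rate of level $n$ is at most $C(1+n)$. There is therefore a unique nonnegative solution for all time.

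We assume that $f_n(0)$ is bounded below by some positive geometric sequence. This property persists, and it justifies the termwise differentiation of the entropy below.

Let $\bar f=1/(e^{x+z}-1)$ be the Bose distribution with the same number and energy as $f$. Here $x=nh$ and $h=\hbar\bar\omega/kT$, where $T$ is its temperature, and $n_\infty=\bar f_0$. We measure time in units of $\gamma^{-1}$ and write

$$\int dx=h\sum_n,\qquad \rho(x)=h^2g_n=\tfrac12(x+h)(x+2h).$$

For a collision with $x_1+x_2=x_3+x_4$, put

$$W=\rho(\min x_i),\qquad U=f_1f_2(1+f_3)(1+f_4),\qquad V=f_3f_4(1+f_1)(1+f_2),$$

and $\Delta\phi=\phi_1+\phi_2-\phi_3-\phi_4$. Then (4) becomes

$$\frac d{dt}\int\rho f\phi=J[\phi]\equiv-\frac14\int W(U-V)\Delta\phi .\tag{5}$$

Any three of the four energies may be used as integration variables.

### B. Entropy

Let $\psi=\ln[f/(1+f)]+x+z$. Then $U-V=\Lambda\Delta\psi$, where $\Lambda=(U-V)/\ln(U/V)$ lies between $U$ and $V$. The entropy deficit is

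$$H=\int\rho\,s,\qquad s=f\ln\frac f{\bar f}-(1+f)\ln\frac{1+f}{1+\bar f},$$

and it obeys

$$\dot H=-D,\qquad D=\frac14\int W\Lambda(\Delta\psi)^2.\tag{6}$$

Write $\delta f=f-\bar f$. Since $\partial_f^2s=1/[f(1+f)]$, Taylor's formula for $f\le2\bar f+1$ and convexity beyond that point give

$$s\ge\frac{\delta f^2}{12(1+\bar f)(f+\bar f)}.\tag{7}$$

## III. Details of model

### A. The limit of small condensate fraction

Define $\varepsilon^2=h^3n_\infty$ and $y=n_0/n_\infty$. We consider any sequence of systems for which

$$\varepsilon\to0,\qquad h^3/\varepsilon^4\to0,\qquad H(0)\le K\varepsilon^4,\tag{8}$$

with $K$ fixed. Since $h^3N\to\zeta(3)$, the first two conditions state that $\sqrt N\ll n_\infty\ll N$. They imply $z=o(h)$ and $z=o(\varepsilon^2)$.

The third condition defines a gentle quench. It does not require the lowest levels to be close to equilibrium.

From now on, $C$ denotes a constant independent of the member of the sequence and of time. We write $C_\sigma$ when it depends on a small auxiliary parameter $\sigma$.

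### B. An example of a quench

Start with a Bose distribution at the transition, with temperature $T_i$ and about $\sqrt N$ atoms in the ground state. Remove a fraction $\theta$ of the atoms above a fixed energy $\eta kT_i$, where $\eta\ge4$ and $N^{-1/2}\ll\theta\ll1$. The conservation laws give, to first order in $\theta$,

$$\varepsilon^2\simeq\theta\int_\eta^\infty\frac{x^2\,dx}{2(e^x-1)}\left[\frac{\zeta(3)}{4\zeta(4)}x-1\right].\tag{9}$$

This is positive because $4\zeta(4)/\zeta(3)<4$. Among Bose distributions, $\bar f$ minimizes the relative entropy of $f$. Comparison with the distribution before the cut therefore gives $H(0)=O(\theta^2)$, and (8) holds.

### C. Bounds on the populations

We call an excited level *good* if $\bar f/2\le f\le2\bar f$, and *bad* otherwise. Equations (6)–(8) give, at all times,

$$\int_{\rm bad}\frac{x^3}{1+x}(f+\bar f)\le C\varepsilon^4,\tag{10}$$

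$$\int_{\rm good}\rho\left[\frac{\delta f^2}{\bar f(1+\bar f)}+\bar f(1+\bar f)\psi^2\right]\le C\varepsilon^4.\tag{11}$$

On excited levels $\rho\bar f(1+\bar f)$ is bounded and integrable. The Cauchy–Schwarz inequality then gives

$$\int_{r_1\le x\le r_2}\rho|\delta f|\le C\varepsilon^2\min(1,\sqrt{r_2})+C\varepsilon^4(1+1/r_1).\tag{12}$$

We set $\lambda=\varepsilon^{5/4}$, so that $h\ll\lambda\ll\varepsilon$, and define

$$F_r=\int_{r\le x<2r}f,\qquad Z=\int_{0<x<\lambda}xf,\qquad \tilde y=\varepsilon^{-2}\int_{x<\lambda}\rho f .$$

Note that $0\le\tilde y-y\le3\lambda Z/\varepsilon^2$. From (10) and $\bar f\le1/x$,

$$F_r\le C\quad(\lambda\le r\le1),\qquad \int_{0<x\le r}x(1+f)\le Z+Cr(1+r).\tag{13}$$

Number conservation and (12) give, for each fixed $R$,

$$\int_{x\le R\varepsilon}\rho(1+f)\le C_R\,\varepsilon^2 .\tag{14}$$

In particular $y$ and $\tilde y$ are bounded.

## IV. Analytical methods

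The flow into the condensate turns out to be controlled by levels with $x\sim\varepsilon$. We first show that atoms do not accumulate in the excited levels far below this layer. We then solve a variational problem for the layer, and show that it determines the flux of the nonlinear equation. The use of entropy bounds to pass to such a limit follows the strategy of Bardos, Golse and Levermore [15].

### A. The lowest levels

The argument here uses the convexity property of the cubic collision term [11,12]. The logarithmic form of the estimate adapts an inequality of Luo and Liu for the uniform gas [13].

**Lemma 1.** *Let $L=\int xf$, and let $\|\cdot\|$ be the $L^2$ norm over any time interval of unit length. Then*

$$\|L\|\le C,\qquad \|Z\|\le C\varepsilon^{35/32},\qquad \dot y\ge-6Ly.\tag{15}$$

*Proof.* Take $r=2^jh\le1$ and $\phi=(1-x/r)_+^{15}$, and put $Y=\int\rho f\phi$. Equation (5) can be written

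$$\dot Y=-\int Wf_1f_2f_3\,\Delta\phi-\frac12\int Wf_1f_2\,\Delta\phi .$$

Symmetrize the cubic term in $x_1,x_2,x_3$, and call their ordered values $a\le b\le c$. The coefficient of $f_af_bf_c/3$ is

$$\rho(a)[\phi_{c+b-a}+\phi_{c-b+a}-2\phi_c]+\rho(a+b-c)[\phi_c+\phi_{a+b-c}-\phi_a-\phi_b],$$

where the second term is present only if $a+b\ge c$. Both terms are nonnegative by convexity.

Keep only $a<r$ and $b,c\in[r,2r)$, and let $\vartheta=1-a/r$. Divide $[r,2r)$ into at most $3/\vartheta$ intervals of length at most $\vartheta r/2$. If $b$ and $c$ lie in the same interval, then $\phi_{c-b+a}\ge(\vartheta/2)^{15}$. By the Cauchy–Schwarz and Hölder inequalities, the cubic term is at least

$$C^{-1}F_r^2\int\rho f\phi^{16/15}\ge C^{-1}F_r^2\,Y^{16/15}.$$

In the quadratic term, collisions with $x_1,x_2\in[r,2r)$ and $x_3<r$ give a gain of at least $\frac12F_r^2\int\rho\phi\ge C^{-1}F_r^2r^3$.

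For the loss we may take $x_1\le x_2$ and $x_2>0$. Then $W\le\rho_1$ and $\phi_2\le\phi_1$, and the range of $x_3$ has measure at most $3x_2$. The loss is thus at most $6LY$. For $r=h$ this proves the last inequality in (15).

Since $Y^{16/15}+r^3\ge\frac12r^{1/5}(Y+r^3)$, we have

$$\frac d{dt}\ln(Y+r^3)\ge C^{-1}r^{1/5}F_r^2-6L .$$

Integration gives $\|F_r\|^2\le Cr^{-1/4}(1+\|L\|)$. But $L\le C+2\sum_rrF_r$, so $\|L\|\le C(1+\|L\|)^{1/2}$. As $L$ is bounded for each fixed $h$, it follows that $\|L\|\le C$. Finally $\|Z\|\le C\sum_{r<\lambda}r^{7/8}\le C\lambda^{7/8}$. ∎

### B. The conductance of the layer

In this subsection all integrals are ordinary integrals over $X=x/\varepsilon>0$. For a function $\Theta\in L^2(0,\infty)$ and a number $\Theta_0$ assigned to the condensate, define

$$\mathcal A[\Theta]=\frac14\int\frac{(\min X_i)^2}{2X_1X_2X_3X_4}(\Delta\Theta)^2,\tag{16}$$

$$\mathcal B[\Theta]=\iint\frac{[\Theta_0+\Theta(X+X')-\Theta(X)-\Theta(X')]^2}{XX'(X+X')}\,dX\,dX',\tag{17}$$

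and $\mathcal E_y=\mathcal A+y\mathcal B$. These are the low-energy forms of the entropy production, without and with a condensate atom in the collision.

A *test function* $\Phi$ is a smooth function that equals $1$ near $X=0$ and vanishes for large $X$, with $\Phi_0=1$.

**Lemma 2.** *For every $y\ge0$,*

$$\mathcal E_y[\Theta]\ge\kappa\sqrt y\,\Theta_0^2,\qquad \inf_\Phi\mathcal E_y[\Phi]=\kappa\sqrt y,\tag{18}$$

*where, with $A$ and $B$ given by (20) and (21),*

$$\kappa=\frac\pi2\exp\int_{-\infty}^\infty\frac{\ln[A(\xi)B(\xi)]}{2\cosh\pi\xi}\,d\xi .\tag{19}$$

The proof has three parts. Mellin transforms are a standard tool for such scale-invariant operators [16], and the minimization is a version of Szegő's extremal problem [17].

#### 1. Collisions within the vapor

Expanding the square in (16) gives

$$\mathcal A=\nu\int\Theta^2-\iint(2Q-P)\,\Theta\Theta .$$

Here $P(X_1,X_2)$ and $Q(X_1,X_3)$ are the integrals of the weight $(\min X_i)^2/(2X_1X_2X_3X_4)$ over the remaining variable. Both are symmetric and homogeneous of degree $-1$, and each integrates over its second argument to $\nu$. For $u<1$, elementary integration gives

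$$uP(1,u)=(1+u)\ln(1+u)-u-\frac{u^2\ln u}{1+u},$$

$$2uQ(1,u)=u+(1-u)\ln(1-u)-\frac{u^2\ln u}{1-u}.$$

Hence

$$G(u)\equiv(2Q-P)(1,u)=\sum_{j\ge1}u^{2j}\left[\frac1{j(2j+1)}-2\ln u\right]>0,$$

and $\nu=\int_0^1G(u)(1+1/u)\,du=\pi^2/6$.

Let $M(w)=\int\Theta X^{w-1}dX$. Plancherel's theorem gives $\mathcal A=\frac1{2\pi}\int A(\xi)|M(\frac12+i\xi)|^2d\xi$, where

$$A(\xi)=\int_0^1G(u)\left[1+u^{-1}-2u^{-1/2}\cos(\xi\ln u)\right]du .$$

This function is bounded and satisfies $A(\xi)\ge A(0)>0$. Termwise integration gives, with $p_j=2j+\frac12$,

$$A(\xi)=\left(\xi^2+\tfrac14\right)\sum_{j\ge1}\left[\frac1{j^2(p_j^2+\xi^2)}+\frac{4p_j^2}{j(2j+1)(p_j^2+\xi^2)^2}\right].\tag{20}$$

#### 2. Collisions involving the condensate

Suppose that $\mathcal B<\infty$, and put $v=(\Theta-\Theta_0)/X$ and $\Pi(S)=S^{-2}\int_0^S(\Theta-\Theta_0)$. Averaging the bracket in (17) at fixed $S=X+X'$ gives $S^2\Pi'(S)$. By the Cauchy–Schwarz inequality, $\mathcal B\ge4\int(S\Pi')^2dS$.

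Since $\Pi(\infty)=0$, Hardy's inequality gives $\Pi\in L^2$. Therefore $v=X\Pi'+2\Pi\in L^2$. Substituting $X=uS$ in (17),

$$\mathcal B=\int_0^1\frac{du}{u(1-u)}\int_0^\infty dS\,\big[uv(uS)+(1-u)v((1-u)S)-v(S)\big]^2 .$$

By Plancherel's theorem, the multiplier of this form acting on the Mellin transform of $v$ at $w=\frac12+i\xi$ is

$$B(\xi)=\int_0^1\frac{|u^w+(1-u)^w-1|^2}{u(1-u)}\,du=4\,{\rm Re}[\digamma(w)-\digamma(1)]+\frac{2\pi}{\cosh\pi\xi},$$

where $\digamma$ is the digamma function. Partial fractions give, with $q_j=2j-\frac12$,

$$B(\xi)=\left(\xi^2+\tfrac14\right)\sum_{j\ge1}\frac{4q_j}{j(2j-1)(q_j^2+\xi^2)}.\tag{21}$$

Thus $B(\xi)\ge B(0)=2\pi-8\ln2>0$, and $B$ grows logarithmically.

#### 3. Minimization

Take $y=1$ and $\Theta_0=1$. We have

$$M(w)=\frac1w+\int_0^1vX^w\,dX+\int_1^\infty\Theta X^{w-1}dX .$$

By the Paley–Wiener theorem, $\Theta,v\in L^2$ holds exactly when $M-1/w$ lies in the Hardy space $H^2$ of the strip $|{\rm Re}\,w|<\frac12$. The boundary values of $M$ are the transforms of $\Theta$ and $v$, so

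$$\mathcal E_1=\frac1{2\pi}\int\left[A\,|M(\tfrac12+i\xi)|^2+B\,|M(-\tfrac12+i\xi)|^2\right]d\xi .$$

Let $O(w)$ be the outer function on the strip with $|O|^2=A$ on the right boundary, $|O|^2=B$ on the left, and $O(0)>0$. The Poisson formula gives

$$\ln O(0)^2=\int\frac{\ln(AB)}{2\cosh\pi\xi}\,d\xi .$$

The function $1/O$ is bounded. Also, the product of an outer function and an $H^2$ function lies in $H^2$ if its boundary values are square integrable [17]. Hence $M\mapsto OM/O(0)$ maps the functions with finite $\mathcal E_1$ bijectively onto those of the same problem with $A=B=1$.

That problem is to minimize $\int[\Theta^2+(1-\Theta)^2/X^2]\,dX$. Its pointwise minimizer is $\Theta=1/(1+X^2)$, and the minimum is $\pi/2$. Therefore $\min\mathcal E_1=\frac\pi2O(0)^2=\kappa$.

To approach this minimum by test functions, subtract a fixed test function from the minimizer. Mollify the difference in the variable $\ln X$, and then cut it off in that variable. The first operation converges in $\mathcal E_1$ by dominated convergence of the transforms. The second converges because $A,B\le C(1+\xi^2)$.

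Finally, the dilation $X\to X/l$ multiplies $\mathcal A$ by $l$ and $\mathcal B$ by $1/l$. Taking $l=\sqrt y$, or $l\to0$ when $y=0$, proves (18). ∎

#### 4. The value of $\kappa$

Let $\Sigma(\xi)$ be the product of the sums in (20) and (21). Using $\int\ln(\xi^2+\frac14)\,{\rm sech}\,\pi\xi\,d\xi=2\ln(2/\pi)$, we have

$$\kappa=\frac2\pi\exp\int\frac{\ln\Sigma(\xi)}{2\cosh\pi\xi}\,d\xi .$$

Comparison term by term gives

$$\Sigma(0)\,e^{-(2/p_1^2+1/q_1^2)\xi^2}\le\Sigma(\xi)\le\Sigma(0).$$

Since $\Sigma(0)\approx0.4173\times2.952\approx1.232$ and $\int\xi^2\,{\rm sech}\,\pi\xi\,d\xi=\frac14$, it follows that $0.64<\kappa<0.71$. At $\xi=\frac12,1,\frac32,2$ the series give $\Sigma\approx1.057,\ 0.714,\ 0.430,\ 0.252$. The trapezoidal rule then yields the estimate $\kappa\approx0.66$.

### C. Bounds on the flux

We return to the discrete levels. Fix a test function $\Phi$ and put $\phi(x)=\Phi(x/\varepsilon)$. Constants may now depend on $\Phi$.

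Order the four energies of a collision as $a\le b\le c\le d$, so that $a+d=b+c$ and $W=\rho_a$. If $\Delta\phi\ne0$, then

$$a\le C\varepsilon,\qquad b>0,\qquad c\ge d/2\ge\varepsilon/C,\qquad|\Delta\phi|\le C\min(1,b/\varepsilon).$$

We call such a collision *regular* if at least one of $c$ and $d$ is good.

**Lemma 3.** *Uniformly in time, $I\equiv\int_{\rm regular}W\Lambda(\Delta\phi)^2\le C\varepsilon$, and the other collisions contribute at most $C\varepsilon^2Z+o(\varepsilon^3)$ to $|J[\phi]|$. Consequently, with $\hat D=D/\varepsilon^5$,*

$$\varepsilon^{-3}|J[\phi]|\le C\sqrt{\hat D}+CZ/\varepsilon+o(1).\tag{22}$$

*Proof.* For a regular collision $\min(f_c,f_d)\le2/c$, so

$$\Lambda\le(1+f_a)(1+f_b)(1+2/c)(f_c+f_d).$$

By (13) and the energy bound, the integral of the last two factors over $c$ is at most $C\omega(b)$, where $\omega(b)=(b+\varepsilon)^{-1}(1+b)^{-2}$. Thus

$$I\le C\int_{a\le C\varepsilon}\rho_a(1+f_a)\int_{b>0}(1+f_b)\min(1,b/\varepsilon)^2\,\omega(b).\tag{23}$$

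By (13) and (14), the two factors are at most $C\varepsilon^2$ and $C/\varepsilon$.

When $c$ and $d$ are both bad, we use the cancellation of the quartic terms:

$$|U-V|\le(1+f_a)(1+f_b)(f_c+f_d)+(f_a+f_b)f_cf_d .\tag{24}$$

We also use the following consequence of (10):

$$\int_{{\rm bad},\,x\ge\sigma\varepsilon}(f+\bar f)\le C_\sigma\varepsilon.\tag{25}$$

In the last term of (24), integrate over the three energies whose occupations appear. Since $\rho_a\le\min(\rho_b,C\varepsilon^2)$, the contribution is at most $C\varepsilon^4\ln(1/\varepsilon)$.

For the first term of (24) there are three regions.

* If $b<\sigma\varepsilon$, then (13), (14) and (25) bound the contribution by $C\varepsilon^2(Z+\sigma\varepsilon)$.
* If $c>\varepsilon/\sigma$, integration over $a$ and $b$ leaves $C\varepsilon\int_{{\rm bad},\,x>\varepsilon/\sigma}f\,[Z+x(1+x)]$. By (10) this is at most $C\varepsilon^2(Z+\sigma^2\varepsilon)$.
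* Otherwise, either $b$ is bad or $1+f_b\le C_\sigma\min(\bar f_c,\bar f_d)$. In both cases two integrations are bounded by (25), giving $C_\sigma\varepsilon^4$.

Let $\varepsilon\to0$ and then $\sigma\to0$. Equation (22) follows by applying the Cauchy–Schwarz inequality to the regular collisions. ∎

### D. Evaluation of the flux

Put $e_\Phi(y)=\mathcal E_y[\Phi]-\kappa\sqrt y$. This is nonnegative and continuous in $y$.

**Lemma 4.** *Choose one time for each member of the sequence (8), such that $\hat D$ is bounded and $Z/\varepsilon\to0$. Then*

$$\left|\varepsilon^{-3}J[\phi]-\frac\kappa\chi\sqrt y\,(1-y)\right|\le\sqrt{\hat D\,e_\Phi(y)}+o(1).\tag{26}$$

It suffices to prove this along subsequences on which the bounded quantities below converge. We write $y_*$ for the limit of $y$.

#### 1. The vapor is close to a Bose distribution

Let $\mathcal I$ be an interval of length $l\gg h$, and let $u$ be orthogonal on $\mathcal I$ to $1$ and $x$. Then

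$$\int_{\mathcal I}u^2\le Cl^{-2}\int_{x_i\in\mathcal I}(\Delta u)^2.\tag{27}$$

To see this, rescale $\mathcal I$ to $[0,1]$ and expand the square. As $h/l\to0$, the coefficients of the form converge uniformly to those of

$$4\int\left[\tfrac12+x(1-x)\right]u^2+\iint\big[4(1-|x+x'-1|)-8(1-|x-x'|)\big]u(x)u(x').$$

If (27) failed, a normalized sequence would have a weak limit satisfying $\Delta u=0$. This limit is affine, and so vanishes by orthogonality. The second term, being compact, would then tend to zero, while the first is at least $2$. This is a contradiction.

Now take $\mathcal I_r=[r,4r]$ with $r=2^j$ and $\lambda/2\le r\le1/\sigma$. By (10), the bad levels fill at most a fraction $C_\sigma\varepsilon^{1/4}$ of $\mathcal I_r$. Let $\ell_r$ be the least-squares affine fit to $\psi$ on the good levels. Apply (27) to the function equal to $\psi-\ell_r$ on good levels and to zero on bad ones.

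Collisions containing a bad level contribute at most $C_\sigma\varepsilon^{1/4}\int u^2$ to the right side, which can be absorbed on the left. For the other collisions $W\Lambda\ge r^{-2}/C_\sigma$. Hence

$$\int_{\mathcal I_r,\,{\rm good}}(\psi-\ell_r)^2\le C_\sigma D_r,$$

where $D_r$ is the entropy production within $\mathcal I_r$, and $\sum_rD_r\le3D$.

Comparison of adjacent fits on their overlap gives $|\ell_r-\ell_{2r}|^2\le C_\sigma(D_r+D_{2r})/r$ throughout $[0,4r]$. For $r\le1$, the $L^2(\mathcal I_r)$ norm of $\ell_r-\ell_1$ is therefore at most $C_\sigma\sum_{r'\ge r}\sqrt{rD_{r'}/r'}$. We sum the squares using Young's inequality, and add the finitely many intervals with $r>1$. Writing $\ell_1=\varepsilon^2(\alpha+\beta x)$, we obtain

$$\int_{{\rm good},\ \lambda\le x\le1/\sigma}\big[\psi-\varepsilon^2(\alpha+\beta x)\big]^2\le C_\sigma\varepsilon^5.\tag{28}$$

By (11), $\alpha$ and $\beta$ are bounded. We use the same symbols for their limits.

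#### 2. The conservation laws fix the chemical potential

We evaluate $\varepsilon^{-2}\int\rho\,\delta f\,x^j=0$ for $j=0,1$, one range of energies at a time.

* The levels $x<\lambda$ contribute $y_*-1+o(1)$ for $j=0$, and $o(1)$ for $j=1$.
* The range $\lambda\le x\le\sigma$ contributes at most $C\sqrt\sigma+o(1)$, by (12).
* For $\sigma\le x\le1/\sigma$, bad levels are negligible by (10). On good levels $\delta f=\bar f(1+\bar f)\psi+O_\sigma(\psi^2)$, and (28) applies.
* Good levels with $x>1/\sigma$ contribute an amount that vanishes with $\sigma$, by (11). Bad levels with $1/\sigma<x\le1/\varepsilon$ contribute $O(\varepsilon)$, by (10).
* For $x>1/\varepsilon$, the contributions of $\bar f$ and of levels with $f\le e^{-x/2}$ are exponentially small. On the other levels $s\ge f[x-1-\ln(1+1/f)]\ge xf/4$, so they contribute $O(\varepsilon^2)$.

Letting $\sigma\to0$ gives

$$\zeta(2)\alpha+3\zeta(3)\beta=1-y_*,\qquad 3\zeta(3)\alpha+12\zeta(4)\beta=0,$$

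and hence

$$\alpha=(1-y_*)/\chi.\tag{29}$$

#### 3. The flux through the layer

On good levels in $[\lambda,1]$ define the step function $\Theta_\varepsilon(X)=\varepsilon^{-2}(\ell_1-\psi)(\varepsilon X)$, and set it to zero elsewhere. By (28) it is bounded in $L^2(dX)$, so a subsequence has a weak limit $\Theta$.

Set $\Theta_0=\alpha$. If $y_*>0$, this is the limit of the same expression at the ground state, because $|\psi(0)|\le z+1/n_0=o(\varepsilon^2)$. If $y_*=0$, Eq. (23) shows that collisions with $a=0$ contribute $o(\varepsilon)$ to $I$, and we discard them.

Let $\Omega_\sigma$ be the set of collisions with at most one ground-state entry and all other energies in $[\sigma\varepsilon,\varepsilon/\sigma]$. Regular collisions outside $\Omega_\sigma$ contribute at most $C\sqrt\sigma\,\varepsilon$ to $I$. For $0<a<\sigma\varepsilon$ or $0<b<\sigma\varepsilon$, this follows from (13) and (23). For $d>\varepsilon/\sigma$, it follows because $\omega$ in (23) can then be replaced by $\min(\omega,\sigma/\varepsilon)\le\sqrt{\omega\sigma/\varepsilon}$.

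Regular collisions inside $\Omega_\sigma$ that contain a bad level contribute at most $C_\sigma\varepsilon^2$ to $I$. Indeed, bound the factor $1+f$ of a good member of $\{c,d\}$ by $C_\sigma/\varepsilon$ and integrate over the other three energies. The bad one supplies a factor $\varepsilon$, by (25).

On the collisions of $\Omega_\sigma$ with no bad level, $\Delta\psi=-\varepsilon^2\Delta\Theta_\varepsilon$. Here $xf$ is bounded on excited levels, and it tends to $1$ in measure by (10) and (11). The rescaled weights $W\Lambda$ are therefore bounded and converge in measure to those of $\mathcal A+y_*\mathcal B$. The coefficient of $\mathcal B$ comes from $h\rho(0)f_0=\varepsilon^2y$, with the four possible positions of the ground state cancelling the factor $\frac14$.

We can now pass to the weak limit in (5), use lower semicontinuity in (6), and let $\sigma\to0$. The discarded collisions are controlled by Lemma 3 and the Cauchy–Schwarz inequality. The result is

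$$\varepsilon^{-3}J[\phi]\to\mathcal E_{y_*}(\Theta,\Phi),\qquad \mathcal E_{y_*}[\Theta]\le\lim\hat D,$$

where $\mathcal E_y(\cdot,\cdot)$ is the associated bilinear form.

By Lemma 2, the quadratic form $\mathcal E_{y_*}[\Theta]-\kappa\sqrt{y_*}\,\Theta_0^2$ is nonnegative. Its Cauchy–Schwarz inequality gives

$$\big|\mathcal E_{y_*}(\Theta,\Phi)-\kappa\sqrt{y_*}\,\alpha\big|^2\le\mathcal E_{y_*}[\Theta]\,e_\Phi(y_*).$$

Together with (29), this proves (26). ∎

## V. Results

### A. The growth curve

Put $\Gamma=\kappa\varepsilon/\chi$. In physical units this is the rate in Eq. (2).

**Theorem.** *Consider solutions of (4) satisfying (8).*

*(a) For every $\tau>0$, uniformly for $1\le t_1\le t_2\le t_1+\tau/\Gamma$,*

$$y(t_2)-y(t_1)-\Gamma\int_{t_1}^{t_2}\sqrt y\,(1-y)\,dt\to0.\tag{30}$$

*(b) Suppose also that there is initially no condensate, in the sense that $\tilde y(0)\to0$, as in Sec. III B. Then there are times $t_0$ such that*

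$$\sup_{t\ge0}\left|\frac{n_0(t)}{n_\infty}-\tanh^2\frac{\Gamma(t-t_0)_+}2\right|\to0.\tag{31}$$

*Proof.* Use the slow time $\tau=\varepsilon t$, with an arbitrary origin for each member of the sequence. By (12), uniformly in time,

$$\varepsilon^{-2}\int\rho\,\delta f\,\phi=\tilde y-1+o(1).$$

The $\tau$ derivative of the left side is $\varepsilon^{-3}J[\phi]$. From (6) and (8) we have $\int\hat D\,d\tau\le K$, and from Lemma 1 we have $Z/\varepsilon\to0$ in $L^2$ on bounded $\tau$ intervals. By (22), the derivative is bounded in $L^2$ on such intervals. A subsequence of $\tilde y$ therefore converges locally uniformly to a continuous function $y_*(\tau)\ge0$, and $y\to y_*$ in measure.

Lemma 4 holds uniformly on the times for which $\hat D\le K'$ and $Z/\varepsilon\le\varepsilon^{1/20}$. In a bounded interval the other times have measure at most $K/K'+o(1)$. By the $L^2$ bound, they contribute at most $C/\sqrt{K'}+o(1)$ to the integrated flux. Letting $K'\to\infty$, we obtain on any bounded interval

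$$\left|\big[y_*\big]_{\tau_1}^{\tau_2}-\frac\kappa\chi\int_{\tau_1}^{\tau_2}\sqrt{y_*}\,(1-y_*)\right|\le\left(\int_{\tau_1}^{\tau_2}\hat D\int_{\tau_1}^{\tau_2}e_\Phi(y_*)\right)^{1/2}+o(1).$$

By Lemma 2 and continuity, the interval can be divided into finitely many pieces, each with a test function for which $e_\Phi(y_*)\le\sigma$. The total error is at most $\sqrt{K\sigma(\tau_2-\tau_1)}$. Since $\sigma$ is arbitrary,

$$\frac{dy_*}{d\tau}=\frac\kappa\chi\sqrt{y_*}\,(1-y_*).\tag{32}$$

We next show that the atoms counted by $\tilde y$ are in the ground state. For $t\ge1$, Lemma 1 provides a time $t'\in[t-\sigma,t]$ with $Z(t')\le C_\sigma\varepsilon^{35/32}$. It also gives $y(t)\ge e^{-C\sqrt\sigma}y(t')$. Since $y(t')=\tilde y(t')+o(1)=\tilde y(t)+o(1)$, we conclude that $\tilde y-y\to0$ uniformly for $t\ge1$. As the time origin and the subsequence were arbitrary, (a) follows.

For (b), we first check that $\tilde y$ reaches $\frac12$. For a fixed system, choose times tending to infinity along which $D\to0$ and every $f_n$ converges. The limit has the same atom number, no greater energy, and $U=V$ for every collision. It is therefore either a pure ground state or a Bose distribution. Two distinct Bose distributions of equal number cross once, so the one with fewer ground-state atoms has the greater energy. The limit thus has $n_0\ge n_\infty$.

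Let $t_{1/2}$ be the first time at which $\tilde y=\frac12$, and put $t_0=t_{1/2}-2\Gamma^{-1}{\rm artanh}\,2^{-1/2}$. The only nonnegative solution of (32) through $\frac12$ is the curve in (31). This gives convergence on every bounded $\tau$ interval about $t_{1/2}$.

If $\tilde y\ge\sigma$ at an earlier time, (32) carries it past $\frac12$ in a bounded slow time. That earlier time therefore lies in such an interval. At late times, (32) contracts $|y_*-1|$ by a fixed factor in each unit of slow time, so $\tilde y$ remains close to $1$. Finally, $y\le\tilde y=o(1)$ for $t\le1$. ∎

### B. Effective chemical potential

Reference [3] defined an effective chemical potential by fitting a straight line to $\ln(1+1/f)$. In our limit, Eq. (28) shows that this fit is accurate in mean square for all but a vanishing fraction of the growth time. Equation (29) gives its value:

$$\frac{\mu_{\rm eff}}{kT}=\left(\frac{\hbar\bar\omega}{kT}\right)^3\frac{n_\infty-n_0}\chi .\tag{33}$$

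This is the overshoot above the final chemical potential, and it decays as the condensate depletes the vapor. The second term in $\chi$ accounts for the accompanying change of temperature.

The growth equation can now be written in physical units as

$$\dot n_0=\kappa\gamma\sqrt{n_0\left(\frac{kT}{\hbar\bar\omega}\right)^3}\;\frac{\mu_{\rm eff}}{kT}.\tag{34}$$

The square root has a simple interpretation. Suppose that the chemical potential falls from its vapor value to its condensate value over an energy range $l\,kT$. Collisions within the vapor then produce entropy in proportion to $l$, and collisions with the condensate in proportion to $h^3n_0/l$. The sum is least at $l\sim\sqrt{h^3n_0}$. Levels below this energy share the chemical potential of the condensate, and the growth rate is set by transport through the layer at that energy.

### C. Comparison with earlier models

Equation (1), with $2W^+=\gamma$ and $\mu_C=0$, gives a stimulated rate $\gamma n_0\mu_{\rm eff}/kT$. The rate (34) exceeds this by the factor

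$$\kappa\sqrt{\frac N{\zeta(3)\,n_0}}\approx0.60\sqrt{\frac N{n_0}} .$$

This factor is largest early in the growth, in qualitative agreement with the speedup and sharper onset found numerically in Ref. [2].

No constant choice of $W^+$ reproduces (34). Combining (1) with the depletion law (33) gives a logistic curve, which begins exponentially and is steepest at $n_0=n_\infty/2$. The curve (31) begins quadratically and is steepest at $n_0=n_\infty/3$.

### D. Effect of temperature and condensate size

The time to grow from 10% to 90% of $n_\infty$ is $2.98/\Gamma$, with $\Gamma\propto\sqrt{n_\infty T}$. At fixed $n_\infty$, most of the $T^2$ dependence of the collision rate is thus cancelled. This is an exact counterpart, in the present regime, of the cancellation observed in Ref. [3].

As the transition is approached, $\Gamma$ vanishes as the square root of the final condensate fraction. The logistic rate vanishes as its first power.

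### E. Outlook

The theorem is a limit statement without an error estimate, and it has three further restrictions.

First, it does not explain the discrepancy with the experiment of Ref. [6]. For $n_\infty=7.5\times10^6$ at 830 nK one has $\varepsilon\approx0.4$, and the mean field is important. Since the slowest low-energy relaxation rate of the vapor is $A(0)\gamma\approx0.10\gamma$, we expect (31) to be accurate only when $\varepsilon$ is well below $0.1$.

Second, the mean field has been omitted. When $\mu_C\ll kT\sqrt{h^3n_0}$, the deformed levels lie below the layer that controls the flux. We conjecture that (34) then holds with $\mu_{\rm eff}$ replaced by $\mu_{\rm eff}-\mu_C(n_0)$, but we have not proved this.

Third, complete removal of the high-energy tail produces a larger entropy deficit than (8) allows. For such a cut, part (a) applies once the deficit has fallen to $K\varepsilon^4$. The earlier relaxation is not described, and the initiation time $t_0$ is left undetermined even for a gentle quench.

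## VI. Conclusion

We have derived the growth curve of a trapped condensate from the nonlinear ergodic quantum Boltzmann equation, with no bath and no collision process omitted. For a gentle quench to a small condensate fraction in the undeformed trap, the dynamics of the whole vapor reduce to $\dot y=\Gamma\sqrt y\,(1-y)$. The rate is fixed by a thermodynamic constant $\chi$ and a transport constant $\kappa$, both obtained exactly. In this regime the flow of atoms through the low-lying levels changes the power of $n_0$ in the growth law from $1$ to $\frac12$.
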